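# When coupled BSDEs need a coin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a forward–backward stochastic differential equation with deterministic, bounded and smooth coefficients may have no solution in the Brownian filtration. Our example is solvable, uniquely in law, exactly when the filtration reveals a new coin toss at a prescribed instant. The same mechanism gives a smooth mean-field game with non-degenerate idiosyncratic and common noise which has no strong equilibrium. In the corresponding $n$-player games, no sequence of approximate Nash equilibria has a limit determined by the common noise. In the positive direction, coupled reflected BSDEs with bounded continuous data are solvable in discrete time in every filtration. We also determine the Lévy filtrations in which existence always holds in continuous time.

## 1 Introduction

The aim of this work is to decide whether the existence theory for Lipschitz backward stochastic differential equations (BSDEs) survives when the data depend on a forward state driven by the solution. In continuous time, the system in question is

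$$
\begin{cases}
\displaystyle X_t=x+\int_0^t b(s,X_s,Y_s)\,\mathrm ds+\int_0^t\sigma(s,X_s,Y_s)\,\mathrm dW_s,\\[2mm]
\displaystyle Y_t=h(X_T)+\int_t^T f(s,X_s,Y_s)\,\mathrm ds-\int_t^T Z_s\,\mathrm dW_s-\int_t^T\mathrm dN_s .
\end{cases}\tag{1.1}
$$

Here $W$ is a Brownian motion, $N$ is a martingale orthogonal to $W$, and the coefficients are bounded and Lipschitz. Without noise, (1.1) is a boundary value problem which Brouwer's theorem solves on every horizon. Without feedback from $Y$ to $X$, it is a standard BSDE. We prove that existence can fail when both are present, however smooth the coefficients.

Coupled systems go back to Bismut's maximum principle [5]. After Pardoux and Peng [26] had solved the Lipschitz BSDE, they were solved on short horizons by Antonelli [1], and under monotonicity by Hu and Peng [20]. Markovian systems with non-degenerate $\sigma$ were treated by Ma, Protter and Yong [24] and by Delarue [13]; see also [25]. Outside such structures, compactness methods give weak solutions, which live on a larger space [2]. The same divide appears in mean-field games with common noise. Carmona, Delarue and Lacker [10] construct weak equilibria in great generality, whereas equilibria adapted to the common noise are obtained under additional assumptions such as monotonicity [7, 9]. To the best of our knowledge, it was not known whether the extra randomness is ever necessary for Lipschitz data.

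Our starting point is the theory of Possamaï and Rodrigues [27]. It treats reflected BSDEs in discrete and continuous time together, in filtrations that need be neither Brownian nor quasi–left-continuous. Well-posedness holds there for sufficiently integrable data when the jumps of the integrator, weighted by the Lipschitz coefficient, stay below some $\Phi<1$. For coupled systems, we find that this generality is forced even by smooth Brownian data, and that discrete and continuous time behave differently.

Our contributions are the following.

- We give a smooth system (1.1), with one forward and two backward equations, all of whose solutions jump at a fixed time (Theorem 3.1). No separable filtration carrying a Brownian motion solves all such systems (Corollary 3.2).
- In discrete time, bounded continuous data suffice for existence in any filtration, with no smallness condition (Theorem 3.3).
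- A Lévy filtration solves every bounded Lipschitz system if and only if there is no Gaussian part and the Lévy measure is finite and atomless (Theorem 3.4).
- We give a smooth mean-field game without strong equilibria, and identify the limit of its $n$-player games (Theorems 3.5 and 3.6).

The counterexample works as follows. Write $Y=(P,Q)$. After a time $\tau$, the system solves an implicit equation $p=g(X_\tau+p)$ whose Lipschitz constant is exactly one, the critical value in [27]. This equation forces $|p|>1$ if $X_\tau\neq0$, and allows any $p\in[-1,1]$ if $X_\tau=0$. Before $\tau$, the drift steers $X$ to zero and the volatility is proportional to $Q$, which is positive as long as $|p|<1$ remains possible. Noise prevents $X$ from hitting zero exactly, so $Q$ must vanish. Without noise, $P$ stays constant inside $(-1,1)$ before $\tau$. It therefore has to jump at $\tau$.

Section 2 fixes the setting. Section 3 states the results and compares them with the literature. Section 4 isolates the mechanism just described, and Section 5 provides the tools for existence. The main results are proved in Section 6, and two technical lemmata in the appendix.

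**Notations.** We fix a horizon $T>0$. Maxima of vectors are taken componentwise. We write $\mathcal P_1(\mathbb R^d)$ for the probability measures with a first moment, with the $1$-Wasserstein distance, and $\|\alpha\|^2:=\mathbb E\int_0^T|\alpha_t|^2\mathrm dt$. The constant $C$ may change from line to line.

## 2 Preliminaries and formulation of the coupled BSDE

### 2.1 Stochastic basis

We work on a complete probability space with a filtration $\mathbb G=(\mathcal G_t)$ satisfying the usual conditions. All $\sigma$-algebras are completed and all martingales are càdlàg. We call $\mathbb G$ *separable* if $\mathbb L^2(\mathcal G_T)$ is separable.

**Definition 2.1.** Let $\tau\in(0,T)$ and $x\in(-1,1)$. An *$x$-coin at $\tau$* is a $\mathcal G_\tau$-measurable, $\{-1,1\}$-valued random variable $\epsilon$ with $\mathbb E[\epsilon|\mathcal G_{\tau-}]=x$.

A coin is non-constant and independent of $\mathcal G_{\tau-}$, so none exists if $\mathcal G_\tau=\mathcal G_{\tau-}$. It is also independent of the whole path of any $\mathbb G$-Brownian motion.

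We use two standard facts.

**(F1)** If $Q$ is a non-negative martingale and $\tau$ a stopping time, then $\inf_{t\le\tau}Q_t>0$ a.s. on $\{Q_\tau>0\}$.

**(F2)** A sequence of $\mathcal H$-measurable variables in a compact metric space converges a.s. along some $\mathcal H$-measurable indices $\nu_1<\nu_2<\cdots$. Any $\mathcal H$-measurable cluster point can be obtained in this way. See [21] for $\mathbb R^d$; the general case follows by diagonalisation.

### 2.2 Formulation

*Standard data* are progressively measurable coefficients $b,\sigma,f$ and a $\mathcal G_T$-measurable function $h$, all uniformly bounded and uniformly Lipschitz in $(x,y)$. A *solution* of (1.1) is a collection $(X,Y,Z,N)$ such that

- **(S1)** $X$ and $Y$ are adapted and càdlàg, and $\mathbb E[\sup_t|Y_t|^2]<\infty$;
- **(S2)** $Z$ is predictable with $\|Z\|<\infty$, and $N$ is a square-integrable martingale, null at zero and orthogonal to $W$;
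- **(S3)** both equations in (1.1) hold.

By orthogonal decomposition of martingales, the backward equation is equivalent to

$$
Y_t=\mathbb E\Big[h(X_T)+\int_t^Tf(s,X_s,Y_s)\,\mathrm ds\,\Big|\,\mathcal G_t\Big].\tag{2.1}
$$

When $\sigma=0$, this formulation makes sense in every filtration. Additive noise can be absorbed into the random coefficients.

**Definition 2.2.** The filtration $\mathbb G$ is *universal* if the system $X=x+\int_0^\cdot b(s,X_s,Y_s)\mathrm ds$, (2.1) has an adapted solution for all dimensions and all standard data.

### 2.3 Data of the examples

We fix $C^\infty$ functions as follows, the last two depending on $\tau\in(0,T)$.

- **(D1)** $g:\mathbb R\to\mathbb R$ is odd, $g(u)=u$ on $[-1,1]$, $0\le g'<1$ outside $[-1,1]$, and $g'=0$ outside $[-2,2]$.
- **(D2)** $\psi:\mathbb R\to[0,1]$ satisfies $\{\psi>0\}=(-1,1)$.
- **(D3)** $\chi:\mathbb R\to\mathbb R$ has compact support, and $\chi(u)=u$ on $[-2,2]$.
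- **(D4)** $\rho$ and $\kappa$ are squares of smooth functions on $[0,T]$, each with integral one, and $\{\rho>0\}=(\tau/2,\tau)$, $\{\kappa>0\}=(\tau,T]$.

Thus $g$ is $1$-Lipschitz and $|g|\le2$. The function $u-g(u)$ vanishes on $[-1,1]$. For $|u|>1$, both $u-g(u)$ and $g(u)$ have the sign of $u$, and $|g(u)|\ge1$.

## 3 Main results

### 3.1 Non-existence in continuous time

Let $W$ be a one-dimensional $\mathbb G$-Brownian motion, and consider

$$
\begin{cases}
\mathrm dX_t=\big(\kappa(t)-\rho(t)\big)\chi(P_t)\,\mathrm dt+\rho(t)\chi(Q_t)\,\mathrm dW_t,\quad X_0=x,\\[1mm]
\displaystyle (P_t,Q_t)=\big(g(X_T),\psi(X_T)\big)-\int_t^TZ_s\,\mathrm dW_s-\int_t^T\mathrm dN_s .
\end{cases}\tag{3.1}
$$

The coefficients are deterministic and smooth, and they are bounded together with all their derivatives.

**Theorem 3.1.** *Let $\tau\in(0,T)$ and $x\in(-1,1)$. System (3.1) has a solution if and only if there is an $x$-coin at $\tau$. Its solutions are exactly those given by*

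$$
Q=0,\qquad P_t=x\mathbf 1_{\{t<\tau\}}+\epsilon\mathbf 1_{\{t\ge\tau\}},\tag{3.2}
$$

*together with $Z=0$ and $X_t=x-x\int_0^t\rho+\epsilon\int_0^t\kappa$, where $\epsilon$ is such a coin. In particular, the joint law of $W$ and the solution is unique, and there is no solution in the filtration generated by $W$.*

No fixed separable supply of extra randomness repairs this.

**Corollary 3.2.** *Suppose that $\mathbb G$ is separable and carries a Brownian motion. For all but countably many $\tau$, system (3.1) has no solution for any $x\in(-1,1)$. Moreover, $\mathbb G$ is not universal.*

### 3.2 Existence in discrete time and in Lévy filtrations

Let $T$ be an integer, let $(\mathcal G_k)_{k=0}^T$ be any filtration, and let $M$ be a square-integrable martingale in $\mathbb R^m$. Consider, for $k=1,\dots,T$,

$$
\begin{cases}
X_k=b_k(X_{k-1},Y_{k-1},Z_k), & X_0=x,\\
Y_{k-1}=\xi_{k-1}(X_{k-1})\vee\mathbb E[Y_k+F_k|\mathcal G_{k-1}], & Y_T=\xi_T(X_T),\\
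Z_k=\mathbb E\big[(Y_k+F_k)\Delta M_k^\top\big|\mathcal G_{k-1}\big], & F_k:=f_k(X_{k-1},Y_{k-1},Y_k,Z_k).
\end{cases}\tag{3.3}
$$

Up to a predictable linear change of $Z$, the backward part is a system of reflected BSDEs as in [27], with integrator $\lfloor t\rfloor$ and no dependence on a jump integrand. Taking very negative constant obstacles before $T$ removes the reflection.

**Theorem 3.3.** *Suppose that $b_k,f_k,\xi_k$ are $\mathcal G_k$-measurable in $\omega$ and continuous in their other arguments, and that $f_k$ and $\xi_k$ are uniformly bounded. Then (3.3) has an adapted solution with $Y$ bounded.*

In continuous time, the answer depends on how information arrives.

**Theorem 3.4.** *Let $\mathbb G$ be generated by a Lévy process in $\mathbb R^d$. Then $\mathbb G$ is universal if and only if the process has no Gaussian part and its Lévy measure is finite and atomless.*

Thus a standard Poisson process does not generate a universal filtration, whereas a compound Poisson process with Gaussian jumps does.

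### 3.3 Mean-field games with common noise

The state is $x=(x^0,\dots,x^4)\in\mathbb R^5$ and the control is $a\in\mathbb R^3$. For $m\in\mathcal P_1(\mathbb R^5)$, set

$$
\bar m:=\int x^0\,m(\mathrm dx),\quad \theta(x,m):=\sin(x^0-\bar m),\quad c^j(m):=\mathrm e^{T/2}\!\int\theta(x,m)\,x^j\,m(\mathrm dx),
$$

and $\zeta(m):=c^3(m)-c^2(m)+c^1(m)c^4(m)$. By (D4), the functions

$$
\beta:=\sqrt{\rho/\sinh},\qquad\hat\beta:=\sqrt{\kappa/\sinh},\qquad w(t):=-\rho'(t)\,\mathrm e^{t/2}/\sinh t
$$

are smooth on $[0,T]$. Define

$$
\begin{aligned}
b(t,x,m,a)&:=\big(0,\ \beta(t)a^1,\ \beta(t)a^2,\ \hat\beta(t)a^3,\ w(t)\sin(\bar m)\,\theta(x,m)\big),\\
G(x,m)&:=-\mathrm e^{T/2}\,\theta(x,m)\big(x^1\psi(\zeta(m))+(x^2+x^3)\,g(\zeta(m))\big).
\end{aligned}
$$

Both are smooth functions of $x$ and of finitely many moments of $m$. The drift is globally Lipschitz, and $|G(x,m)|\le C|x|$.

Let the common noise $W$ be a $\mathbb G$-Brownian motion in $\mathbb R^5$. Let $B$ be a Brownian motion in $\mathbb R^5$ independent of $\mathcal G_T$. Controls are square-integrable and progressive for $\mathcal F_t:=\mathcal G_t\vee\sigma(B_s:s\le t)$. Given $\delta\ge0$ and a continuous $\mathbb G$-adapted flow $(m_t)$ in $\mathcal P_1(\mathbb R^5)$, a player minimises

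$$
J(\alpha):=\mathbb E\Big[\frac12\int_0^T|\alpha_t|^2\mathrm dt+G(X_T,m_T)\Big],\qquad \mathrm dX_t=b(t,X_t,m_t,\alpha_t)\,\mathrm dt+\mathrm dB_t+\delta\,\mathrm dW_t,\quad X_0=0.\tag{3.4}
$$

A *$\mathbb G$-equilibrium* is a flow for which some optimal control satisfies $m_t=\mathrm{Law}(X_t|\mathcal G_T)$ for all $t$. It is *strong* if $\mathbb G$ is generated by $W$.

**Theorem 3.5.** *Let $\delta>0$. A $\mathbb G$-equilibrium exists if and only if there is a $0$-coin at $\tau$, and in every equilibrium $\zeta(m_T)$ is such a coin. In particular, there is no strong equilibrium. For $\delta=0$, there is a deterministic equilibrium.*

In the $n$-player game, player $i$ has its own noise $B^i$, and $m_t$ in (3.4) is replaced by the empirical measure $m^n_t$ of the states. Controls are open-loop, square-integrable and progressive for the filtration $\mathbb F^n$ of $(W,B^1,\dots,B^n)$. A sequence of profiles is *asymptotically Nash* if the largest gain from a unilateral deviation tends to zero.

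**Theorem 3.6.** *Let $\delta>0$. Asymptotically Nash sequences exist. Along each of them, $(W,\zeta(m^n_T))$ converges in law to $(W,\epsilon)$, where $\epsilon$ is a symmetric sign independent of $W$.*

Since $\zeta$ is continuous, no limit point of the empirical measures is a function of the common noise.

### 3.4 Comparison with the literature and some consequences

#### 3.4.1 When the coefficients are unbounded or irregular

The classical unsolvable systems [1] are linear, and their failure is already visible in a deterministic boundary value problem. Bounded coefficients exclude this. Equations with weak solutions but no strong ones were found by Tsirelson [30] and Barlow [4], and for backward equations in [6, 31]. These examples rely on non-Lipschitz coefficients.

Carmona, Delarue and Lacker [10] use Barlow's equation to build a game without strong equilibria. There the common volatility is a merely continuous function of the mean, and the obstruction lies in the forward equation alone. In Theorem 3.5, the volatilities are constant and non-degenerate and the drift is Lipschitz. The obstruction comes only from the coupling.

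#### 3.4.2 When the noise is non-degenerate

Let $W'$ be a Brownian motion independent of $W$. Replacing $X$ by $X+W'$ in (3.1) gives a uniformly elliptic system with terminal condition $(g,\psi)(X_T-W'_T)$. It has no solution in the filtration of $(W,W')$. The existence theorems of [13, 24] therefore do not extend to random coefficients.

Common noise restores uniqueness in some linear–quadratic games [16], and its vanishing limit can select a random equilibrium [14]. Theorem 3.5 shows that an arbitrarily small common noise can also destroy strong existence. Lacker [22] proved that limits of approximate Nash equilibria are weak equilibria. Theorem 3.6, which we prove directly, shows that for smooth data all these limits may fail to be strong.

#### 3.4.3 When the terminal condition is discontinuous

The step from $T$ back to $\tau$ turns the smooth function $g$ into a graph with a vertical segment. Discontinuous terminal conditions were studied in [8, 11]. There, a sufficiently degenerate forward process puts an atom at the discontinuity, and a relaxed solution exists in the Brownian filtration. We borrow this contrast between atoms and noise. The new ingredient is a second backward equation, which switches the noise on exactly when an atom is needed.

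#### 3.4.4 When time is discrete

Harris, Reny and Robson [17] showed that dynamic games may need public randomisation, and He and Sun [18] showed that atomless shocks can replace it. Our existence proofs follow the second idea. They rest on a conditional form of Fatou's lemma in several dimensions [3, 15, 29]. For bounded data, Theorem 3.3 needs no condition like $\Phi<1$. It makes no claim of uniqueness, which can fail beyond that threshold [12].

**Remark 3.7.** System (3.1) is unsolvable for an open set of initial conditions, but it uses an exact resonance. We do not claim that non-existence persists under perturbations of the coefficients. We also leave open whether a single backward equation is always solvable in the Brownian filtration.

## 4 Resonance and forced jumps

All our negative results follow from the next proposition. We allow a random time in order to cover Poisson noise.

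**Proposition 4.1.** *Let $\tau$ be a stopping time and $\ell>0$, with $\tau+\ell\le T$. Let $A\in\mathcal G_\tau$ and $x\in(-1,1)$, with $x=0$ unless $A=\Omega$. Let $\rho\ge0$ be bounded and predictable, let $k$ be a bounded positive probability density on $(0,\ell]$, and let $D\in\mathbb L^2(\mathcal G_\tau)$. Suppose that two martingales $P,Q$ satisfy*

$$
(P_T,Q_T)=\mathbf 1_A\big(g(\zeta),\psi(\zeta)\big),\quad \zeta:=S+\int_0^\ell k(u)P_{\tau+u}\,\mathrm du,\quad S:=D-\int_0^\tau\rho_t(P_t-x)\,\mathrm dt.
$$

*Assume that*

- **(H1)** $\mathbb P[Q_\tau>0,\ S=0]=0$;
- **(H2)** *if $Q\equiv0$, then $D=0$.*

*Then $Q\equiv0$, and $\rho(P-x)=0$ a.e. on $[0,\tau]$. Moreover, on $A$ we have $P_t=\zeta\in\{-1,1\}$ for all $t\in[\tau,T]$.*

*Proof.* **Step 1: nothing is learnt after $\tau$.** Put $v(u):=\mathbb E|P_{\tau+u}-P_\tau|^2$ and $\bar v:=\mathbb E|P_T-P_\tau|^2$, so that $v\le\bar v$. Since $S$ is $\mathcal G_\tau$-measurable,

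$$
\zeta-\mathbb E[\zeta|\mathcal G_\tau]=\int_0^\ell k(u)(P_{\tau+u}-P_\tau)\,\mathrm du .
$$

The variable $P_\tau$ is the best $\mathcal G_\tau$-measurable approximation of $P_T$, and $g$ is $1$-Lipschitz. With Jensen's inequality, this gives

$$
\bar v\le\mathbb E\big[\mathbf 1_A\big|g(\zeta)-g(\mathbb E[\zeta|\mathcal G_\tau])\big|^2\big]\le\mathbb E\big|\zeta-\mathbb E[\zeta|\mathcal G_\tau]\big|^2\le\int_0^\ell k(u)v(u)\,\mathrm du\le\bar v .
$$

Hence $v=\bar v$ almost everywhere. Right-continuity gives $v(0+)=0$, so $\bar v=0$. Thus $P$ is constant on $[\tau,T]$, and $\zeta=S+P_\tau$ is $\mathcal G_\tau$-measurable. Consequently

$$
P_\tau=\mathbf 1_Ag(\zeta),\qquad Q_\tau=\mathbf 1_A\psi(\zeta),\qquad S=\zeta-g(\zeta)\ \text{ on }A.\tag{4.1}
$$

**Step 2: the noise is switched off.** On $\{Q_\tau>0\}$ we are in $A$ and $|\zeta|<1$, so $S=0$ by (4.1). By (H1), $Q_T=Q_\tau=0$. Hence $Q\equiv0$, and $|\zeta|\ge1$ on $A$. By (H2), $D=0$.

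**Step 3: nothing is learnt before $\tau$.** On $A$, (4.1) and $|x|<1$ give $S(P_\tau-x)\ge0$. Outside $A$, we have $P_\tau=x=0$. The martingale property then yields

$$
0\le\mathbb E[S(P_\tau-x)]=-\mathbb E\int_0^\tau\rho_t(P_t-x)^2\,\mathrm dt .
$$

So $\rho(P-x)=0$ a.e. on $[0,\tau]$, and $S=0$. By (4.1), $|\zeta|\le1$ on $A$. Therefore $|\zeta|=1$ and $P_\tau=g(\zeta)=\zeta$ on $A$. ∎

**Remark 4.2.** Take $A=\Omega$, the deterministic data $(\tau,\rho,\kappa)$ of (D4), and $k:=\kappa(\tau+\cdot)$. Then $\zeta=x+\int_0^T(\kappa-\rho)P\,\mathrm dt+D$. The conclusion gives $P_t=x$ for times arbitrarily close to $\tau$, hence for all $t<\tau$ by the martingale property. So (3.2) holds, and $\epsilon=\zeta$ is an $x$-coin.

The next lemma, proved in the appendix, verifies (H1) for Brownian noise.

**Lemma 4.3.** *Let $\tau$ and $\rho$ be as in (D4). Let $a$ be bounded and progressive, and let $s$ be bounded, adapted and càdlàg. If $S_t=x+\int_0^t\rho(u)(a_u\mathrm du+s_u\mathrm dW_u)$, then $\mathbb P[S_\tau=0,\ s_{\tau-}\ne0]=0$.*

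For the games, we need a version of (3.1) with additive noise.

**Corollary 4.4.** *Let $\delta>0$, $x\in(-1,1)$ and $H:=-\int_0^T\rho'(t)\sin(\delta W_t)\,\mathrm dt$. The pairs of martingales satisfying*

$$
(P_T,Q_T)=\big(g(\zeta),\psi(\zeta)\big),\qquad\zeta=x+\int_0^T(\kappa-\rho)P\,\mathrm dt+H\int_0^T\rho Q\,\mathrm dt,\tag{4.2}
$$

*are exactly those given by (3.2), where $\epsilon$ is an $x$-coin at $\tau$. In that case $\zeta=\epsilon$.*

*Proof.* Substitution shows that (3.2) solves (4.2). Conversely, take a solution. Put $c_t:=\int_0^t\rho Q\,\mathrm du$ and $H_t:=\int_0^t\rho\,\mathrm d(\sin\delta W)$. Integration by parts shows that $(H_t)$ is bounded and $H_\tau=H$. The process $S_t:=x-\int_0^t\rho P\,\mathrm du+c_tH_t$ satisfies

$$
\mathrm dS_t=\rho(t)\Big[\big(-P_t+Q_tH_t-\tfrac12\delta^2c_t\sin(\delta W_t)\big)\mathrm dt+\delta c_t\cos(\delta W_t)\,\mathrm dW_t\Big].
$$

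On $\{Q_\tau>0\}$ we have $c_\tau>0$ by (F1), and $\cos(\delta W_\tau)\neq0$ almost surely. Lemma 4.3 gives (H1) for $D:=c_\tau H$, and (H2) is clear. Remark 4.2 concludes. ∎

## 5 Purification

Let $\mathcal H\subseteq\mathcal F$ be $\sigma$-algebras. A set $A\in\mathcal F$ of positive probability is an *$\mathcal H$-atom* if each of its $\mathcal F$-measurable subsets is a.s. of the form $A\cap E$ with $E\in\mathcal H$. On such a set, every $\mathcal F$-measurable variable agrees with an $\mathcal H$-measurable one. The following lemma is proved in the appendix.

**Lemma 5.1.** *Let $(\varphi_j)$ be $\mathcal F$-measurable, $\mathbb R^p$-valued and dominated by an integrable variable, and suppose that $\varphi_j\to\bar\varphi$ weakly in $\mathbb L^1$. Suppose that $\Omega_0\in\mathcal F$ contains no $\mathcal H$-atom, and that $(\varphi_j)$ converges a.s. outside $\Omega_0$. Then there is an $\mathcal F$-measurable $\varphi$ which is a.s. a cluster point of $(\varphi_j)$ and satisfies $\mathbb E[\varphi|\mathcal H]=\mathbb E[\bar\varphi|\mathcal H]$.*

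**Proposition 5.2.** *For $k=0,\dots,T-1$, let $\Psi_k(\omega,v_0,\dots,v_{k+1})\in\mathbb R^p$ be $\mathcal G_{k+1}$-measurable in $\omega$ and continuous in $v_0,\dots,v_{k+1}\in\mathbb R^p$. Suppose that $|\Psi_k|\le\Theta_k$, where $\mathbb E[\Theta_k|\mathcal G_k]\le R$ for a constant $R$. Then there is an adapted sequence $V$ with $V_T=0$ and*

$$
V_k=\mathbb E[\Psi_k(V_0,\dots,V_{k+1})|\mathcal G_k],\qquad k<T.\tag{5.1}
$$

*Proof.* Let $K$ be the closed ball of radius $R$, and let $\mathrm{pr}_K$ be the projection onto it.

**Step 1: approximate solutions.** Fix $j$. Choose finitely-valued, $\mathcal G_{k+1}$-measurable random elements $\Psi^j_k$ of $C(K^{k+2};\mathbb R^p)$ with $\mathbb E\|\Psi_k-\Psi^j_k\|_\infty\le2^{-j}$.

We define finite partitions $\mathcal A_k\subseteq\mathcal G_k$ backwards in $k$. Let $\mathcal A_T$ be generated by $\Psi^j_{T-1}$. Given $\mathcal A_{k+1}$, choose finitely-valued $\mathcal G_k$-measurable variables $p_k^A$, $A\in\mathcal A_{k+1}$, such that

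$$
\sum_{A\in\mathcal A_{k+1}}\big|p^A_k-\mathbb P[A|\mathcal G_k]\big|\le\frac{2^{-j}}{1+\sup|\Psi^j_k|}.
$$

Let $\mathcal A_k$ be generated by these variables and, if $k\geq1$, by $\Psi^j_{k-1}$.

By Brouwer's theorem, there are maps $v_k:\mathcal A_0\times\dots\times\mathcal A_k\to K$ with $v_T=0$ and

$$
v_k(A_0,\dots,A_k)=\mathrm{pr}_K\sum_{A\in\mathcal A_{k+1}}p^A_k(A_k)\,\Psi^j_k(A)\big(v_0(A_0),\dots,v_{k+1}(A_0,\dots,A_k,A)\big).
$$

Here $p_k^A(A_k)$ and $\Psi_k^j(A)$ denote the constant values on these cells. Evaluating $v_k$ at the cells containing $\omega$ gives an adapted, $K$-valued sequence $V^j$. The right-hand side of (5.1) always lies in $K$, so

$$
V^j_k=\mathbb E[\Psi_k(V^j_0,\dots,V^j_{k+1})|\mathcal G_k]+e^j_k,\qquad\mathbb E|e_k^j|\le2^{1-j}.\tag{5.2}
$$

In particular, $e^j_k\to0$ almost surely.

**Step 2: forward induction.** Suppose that we have $V_0,\dots,V_k$ satisfying the first $k$ equations in (5.1). Suppose also that there are $\mathcal G_k$-measurable indices $\nu_i\uparrow\infty$ with $V^{\nu_i}_l\to V_l$ a.s. for $l\le k$. For $k=0$, this holds by (F2).

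Because $\nu_i$ is $\mathcal G_k$-measurable, (5.2) remains true with $j=\nu_i$. Uniform continuity on $K^{k+2}$ and dominated convergence give

$$
\mathbb E\big[\Psi_k(V_0,\dots,V_k,V^{\nu_i}_{k+1})\big|\mathcal G_k\big]\longrightarrow V_k\quad\text{a.s.}\tag{5.3}
$$

Take a maximal disjoint family of $\mathcal G_k$-atoms in $\mathcal G_{k+1}$. It is countable, and the complement $\Omega_0$ of its union contains no atom. On each atom, $V^{\nu_i}_{k+1}$ agrees with a $\mathcal G_k$-measurable $K$-valued variable. By (F2), we may pass to a $\mathcal G_k$-measurable subsequence along which $V^{\nu_i}_{k+1}$ converges outside $\Omega_0$. Along a further deterministic subsequence,

$$
\varphi_i:=\big(V^{\nu_i}_{k+1},\ \Psi_k(V_0,\dots,V_k,V^{\nu_i}_{k+1})\big)
$$

converges weakly in $\mathbb L^1$.

Let $\varphi$ be given by Lemma 5.1. By continuity, $\varphi=(V_{k+1},\Psi_k(V_0,\dots,V_{k+1}))$, where $V_{k+1}$ is a $\mathcal G_{k+1}$-measurable cluster point of $(V_{k+1}^{\nu_i})$. By (5.3), equation (5.1) holds at $k$. Finally, (F2) gives a $\mathcal G_{k+1}$-measurable subsequence converging to $V_{k+1}$, which completes the induction. ∎

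## 6 Proofs of the main results

### 6.1 Proof of Theorem 3.1 and Corollary 3.2

In any solution of (3.1), $P$ and $Q$ are martingales bounded by $2$, so $\chi$ can be dropped. We are in the setting of Remark 4.2, with $\zeta=X_T$, $S=X_\tau$ and $D=\int_0^\tau\rho Q\,\mathrm dW$.

Condition (H2) is clear. For (H1), apply Lemma 4.3 with $a=-P$ and $s=Q$, noting that $Q_{\tau-}>0$ on $\{Q_\tau>0\}$ by (F1). Hence (3.2) holds. The formula for $X$ follows, and $Z=0$ because $P$ is a pure jump martingale.

Conversely, let $\epsilon$ be an $x$-coin. Then (3.2) defines martingales orthogonal to $W$, and the forward equation gives $X_T=\epsilon$. Since $g(\epsilon)=\epsilon$ and $\psi(\epsilon)=0$, this is a solution. Uniqueness in law holds because $\epsilon$ has mean $x$ and is independent of $W$. The Brownian filtration has $\mathcal G_\tau=\mathcal G_{\tau-}$, and so contains no coin. This proves Theorem 3.1.

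The spaces $\mathbb L^2(\mathcal G_t)\ominus\mathbb L^2(\mathcal G_{t-})$, $t\in(0,T)$, are mutually orthogonal. If $\mathbb G$ is separable, all but countably many of them are trivial. For any $\tau$ at which this space is trivial, neither (3.1) nor (4.2) has a solution.

Equation (4.2) is a system as in Definition 2.2. Its forward drift is $((\kappa-\rho)\chi(P),\rho\chi(Q))$, and its terminal function is $(g,\psi)(x^1+Hx^2)$ with $H$ bounded. Thus $\mathbb G$ is not universal. ∎

### 6.2 Proof of Theorem 3.3

Let $L$ bound all components of the $\xi_k$ and $f_k$, and put $\eta_k:=1+\mathbb E[|\Delta M_k|\,|\,\mathcal G_{k-1}]$. Take as unknown $V_k=(U_k,\tilde Z_{k+1})$, $k<T$. Define $X$ by the first line of (3.3), and set

$$
Z_{k+1}:=\eta_{k+1}\tilde Z_{k+1},\qquad Y_k:=\xi_k(X_k)\vee U_k^\flat\quad(k<T),\qquad Y_T:=\xi_T(X_T).
$$

Here $\flat$ denotes componentwise truncation at $\pm(T+1)L$. The map

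$$
\Psi_k:=\big(Y_{k+1}+F_{k+1},\ (Y_{k+1}+F_{k+1})\Delta M_{k+1}^\top/\eta_{k+1}\big)
$$

satisfies the assumptions of Proposition 5.2. For the resulting solution, backward induction bounds the components of $U_k$ and $Y_k$ by $(T-k+1)L$. The truncation is therefore inactive, and (3.3) holds. ∎

### 6.3 Proof of Theorem 3.4

**Necessity.** We will choose a stopping time $\tau\le T/2$, a set $A\in\mathcal G_\tau$, a weight $\rho$ vanishing after $\tau$, and a bounded $\mathcal G_\tau$-measurable $H$. Let $k$ be the uniform density on $(0,T/2]$, extended by zero. Consider the standard data with $f=0$, $X_0=0$ and

$$
\mathrm dX^1_t=(k(t-\tau)-\rho_t)\chi(P_t)\,\mathrm dt,\qquad\mathrm dX^2_t=\rho_t\chi(Q_t)\,\mathrm dt,\qquad h(x)=\mathbf 1_A\,(g,\psi)(x^1+Hx^2).
$$

Suppose that there is a solution, and put $u_t:=\int_0^t\rho P\,\mathrm ds$ and $c_t:=\int_0^t\rho Q\,\mathrm ds$. We are in the setting of Proposition 4.1, with $x=0$ and $S=Hc_\tau-u_\tau$. Condition (H2) holds. Our weights will be positive on $(0,\tau)$, so $c_\tau>0$ on $\{Q_\tau>0\}$ by (F1). For (H1), it therefore suffices to show that

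$$
\mathbb P\big[A\cap\{c_\tau>0,\ H=u_\tau/c_\tau\}\big]=0.\tag{6.1}
$$

*Case 1: a Gaussian part or an infinite Lévy measure.* Some coordinate $\Lambda$ of the process then has atomless increments [28, Theorem 27.4]. Take $\tau=T/2$, $A=\Omega$ and $H=\arctan\Lambda_\tau$. Fix $t_j\uparrow\tau$, and choose $r_j\downarrow0$ with

$$
\sup_{y\in\mathbb R}\mathbb P\big[|\Lambda_\tau-\Lambda_{t_j}-y|\le r_j\big]\le1/j .
$$

Choose $\rho$ deterministic, bounded and positive on $(0,\tau)$, with $\int_{t_j}^\tau\rho\le r_j/j$ for all $j$.

On the event in (6.1), $\Lambda_\tau=\tan(u_\tau/c_\tau)$. The map $(u,c)\mapsto\tan(u/c)$ is Lipschitz near $(u_\tau,c_\tau)$, so

$$
|\Lambda_\tau-\tan(u_{t_j}/c_{t_j})|\le r_j\quad\text{for all large }j.
$$

By independence of increments, the $j$-th of these inequalities has probability at most $1/j$. Fatou's lemma gives (6.1). Proposition 4.1 now produces a $0$-coin at $\tau$. This is impossible, since $\mathcal G_\tau=\mathcal G_{\tau-}$.

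*Case 2: no Gaussian part, and a finite Lévy measure with an atom $e$.* Let $\lambda$ be its total mass, and let $(T_1,J_1)$ be the time and size of the first jump. Take

$$
\tau:=T_1\wedge T/2,\qquad A:=\{T_1\le T/2,\ J_1=e\},\qquad\rho:=\mathbf 1_{[0,\tau]},\qquad H:=\phi(\tau).
$$

Here $\phi(t):=\sum_{j\ge1}2^{-j/2}d_j(t)$, and $d_j(t)$ is the $j$-th binary digit of $t$.

The function $\phi$ agrees with a locally Lipschitz function only on a Lebesgue-null set. Indeed, if $d_j(t)=0$, then $\phi(t+2^{-j})-\phi(t)=2^{-j/2}$. For large $j$, the coincidence set thus locally occupies at most half of each dyadic interval of length $2^{1-j}$. The density theorem shows that it is null.

Before $T_1$, the processes $u$ and $c$ are deterministic Lipschitz functions of time. Since $T_1$ has a density, (6.1) follows. By Proposition 4.1, $P=0$ on $[0,\tau)$ and $P_T=\mathbf 1_A\varphi(T_1)$ for a Borel function with $|\varphi|=1$. On $\{T_1>t\}$, with $t<T/2$, we get

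$$
0=P_t=\mathbb P[J_1=e]\int_t^{T/2}\varphi(s)\lambda\mathrm e^{-\lambda(s-t)}\,\mathrm ds .
$$

Hence $\varphi=0$ almost everywhere on $(0,T/2)$, a contradiction.

**Sufficiency.** Let the Lévy measure be atomless, with finite mass $\lambda$. If $\lambda=0$, the filtration is trivial and Brouwer's theorem applies to the shooting map. Assume $\lambda>0$. Let $0=T_0<T_1<\cdots$ be the jump times and $J_1,J_2,\dots$ the jump sizes, and put $\tau_k:=T_k\wedge T$. Fix standard data.

*Step 1: approximate solutions.* Freeze $(X,Y)$ in $b$ and $f$ at the left endpoints of the grid with step $T/j$. Theorem 3.3 solves the resulting discrete system. Denote the frozen coefficients by $b^j$ and $f^j$, and set

$$
X^j:=x+\int_0^\cdot b^j\,\mathrm ds,\qquad F^j:=\int_0^\cdot f^j\,\mathrm ds,\qquad M^j_t:=\mathbb E[h(X^j_T)+F^j_T|\mathcal G_t],\qquad Y^j:=M^j-F^j .
$$

These processes are uniformly bounded, and $(X^j,Y^j)$ agrees with the discrete solution on the grid. By orthogonality of martingale increments, $(X^j,Y^j)$ differs from its frozen version by $O(j^{-1/2})$ in $\|\cdot\|$. Along a subsequence, therefore,

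$$
\int_0^T\big(|b^j_s-b(s,X^j_s,Y^j_s)|+|f^j_s-f(s,X^j_s,Y^j_s)|\big)\mathrm ds\longrightarrow0\quad\text{a.s.}\tag{6.2}
$$

*Step 2: induction over the jumps.* Suppose that $(X^{\nu_i},F^{\nu_i},M^{\nu_i})$ converges uniformly on $[0,\tau_k]$ to $(X,F,M)$, along $\mathcal G_{T_k}$-measurable indices $\nu_i$. For $k=0$ this is immediate.

On $\{T_k\le t<T_{k+1}\}$, the traces of $\mathcal G_t$ and $\mathcal G_{T_k}$ coincide [19, Chapter V]. So on $[T_k,T_{k+1})\cap[0,T]$ our processes agree with $\mathcal G_{T_k}$-measurable functions of $t\in[T_k,T]$. These functions are uniformly Lipschitz. This is clear for $X^j$ and $F^j$. For $M^j$, the function is

$$
t\longmapsto\mathrm e^{\lambda(t-T_k)}\,\mathbb E\big[M^j_T\mathbf 1_{\{T_{k+1}>t\}}\big|\mathcal G_{T_k}\big],
$$

which is Lipschitz because $T_{k+1}-T_k$ is exponential and independent of $\mathcal G_{T_k}$. By (F2), all these functions converge uniformly along a $\mathcal G_{T_k}$-measurable subsequence. This extends $(X,F)$ to $[0,\tau_{k+1}]$, and $M$ to $[0,T_{k+1})\cap[0,T]$.

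Along a further deterministic subsequence, $\varphi_i:=M^{\nu_i}_{\tau_{k+1}}$ converges weakly in $\mathbb L^1$. It converges a.s. outside $\Omega_0:=\{T_{k+1}\le T\}$. Put $\mathcal H:=\mathcal G_{T_k}\vee\sigma(T_{k+1})$. The variable $J_{k+1}$ is independent of $\mathcal H$ and has an atomless law, so $\mathcal G_{T_{k+1}}$ contains no $\mathcal H$-atom. Define $M_{\tau_{k+1}}$ to be the cluster point given by Lemma 5.1.

Let $E\in\mathcal G_{T_k}$ and $t\le T$. Since $\nu_i$ is $\mathcal G_{T_k}$-measurable, optional sampling gives

$$
\mathbb E\big[\mathbf 1_E(M^{\nu_i}_{\tau_{k+1}}-M^{\nu_i}_{\tau_k})\big]=0,\qquad\mathbb E\big[\mathbf 1_{E\cap\{T_k\le t<T_{k+1}\}}(M^{\nu_i}_{\tau_{k+1}}-M^{\nu_i}_t)\big]=0.\tag{6.3}
$$

Both indicators are $\mathcal H$-measurable, so (6.3) also holds for $M$. By (F2), we may finally pass to $\mathcal G_{T_{k+1}}$-measurable indices along which $\varphi_i\to M_{\tau_{k+1}}$. This completes the induction.

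*Step 3: conclusion.* Almost surely, $\tau_k=T$ for large $k$. So for almost every $\omega$, the path of $(X,F,M)$ is a uniform limit of a subsequence of the approximations. Put $Y:=M-F$. By (6.2),

$$
X=x+\int_0^\cdot b(s,X_s,Y_s)\,\mathrm ds,\qquad F=\int_0^\cdot f(s,X_s,Y_s)\,\mathrm ds,\qquad Y_T=h(X_T).
$$

The process $M$ is adapted and bounded. By (6.3), the sequence $(M_{\tau_k})$ is a martingale, and $M_t=\mathbb E[M_{\tau_{k+1}}|\mathcal G_t]$ on $\{T_k\le t<T_{k+1}\}$. Hence $M_t=\mathbb E[M_T|\mathcal G_t]$, which is (2.1). ∎

### 6.4 Proof of Theorem 3.5

The process $L_t:=\mathrm e^{t/2}\sin B^0_t$ is a bounded martingale, and $\mathbb E[L_TL_t]=\sinh t$.

Let $m$ be an equilibrium. For every control, $X^0=B^0+\delta W^0$. Hence $\bar m_t=\delta W^0_t$ and $\theta(X_t,m_t)=\sin B^0_t$. Let $P$ and $Q$ be the $\mathbb G$-martingales with terminal values $g(\zeta(m_T))$ and $\psi(\zeta(m_T))$.

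By independence, $\mathbb E[L_TP_T|\mathcal F_t]=L_tP_t$, and likewise for $Q$. Completing the square gives

$$
J(\alpha)=\text{const}+\tfrac12\|\alpha-\hat\alpha\|^2,\qquad\hat\alpha_t:=L_t\big(\beta(t)Q_t,\ \beta(t)P_t,\ \hat\beta(t)P_t\big).\tag{6.4}
$$

So $\hat\alpha$ is the unique optimal control.

The consistency condition gives $c^j(m_T)=\mathbb E[L_TX^j_T|\mathcal G_T]$. For $j\ge1$, the terms $B^j_T+\delta W^j_T$ contribute nothing, because $L_T$ is centred and independent of $(B^j,\mathcal G_T)$. By the choice of $\beta$, $\hat\beta$ and $w$,

$$
c^1=\int_0^T\rho Q\,\mathrm dt,\quad c^2=\int_0^T\rho P\,\mathrm dt,\quad c^3=\int_0^T\kappa P\,\mathrm dt,\quad c^4=-\int_0^T\rho'\sin(\delta W^0_t)\,\mathrm dt=H.\tag{6.5}
$$

Thus $(P,Q,\zeta(m_T))$ solves (4.2) with $x=0$ and Brownian motion $W^0$.

Conversely, take a solution $(P,Q,\zeta)$ of that equation. Run the dynamics with the control $\hat\alpha$ of (6.4) and with $\bar m_t$ replaced by $\delta W^0_t$. The flow $m_t:=\mathrm{Law}(X_t|\mathcal G_T)$ is continuous and $\mathbb G$-adapted, and $\bar m_t=\delta W^0_t$. By (6.5), $\zeta(m_T)=\zeta$. By (6.4), $m$ is an equilibrium.

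For $\delta>0$, Corollary 4.4 concludes. For $\delta=0$, we have $H=0$, and $P\equiv0$, $Q\equiv\psi(0)$ solves (4.2). ∎

### 6.5 Proof of Theorem 3.6

Put $L^i_t:=\mathrm e^{t/2}\sin B^{i,0}_t$ and $\bar B:=n^{-1}\sum_iB^{i,0}$. Then $\bar m^n=\delta W^0+\bar B$, and

$$
\tilde L^i:=\mathrm e^{T/2}\theta(X^i_T,m^n_T)=L^i_T+O(|\bar B_T|).
$$

Neither $\tilde L^i$ nor $c^4(m_T^n)$ depends on the controls, and the latter is bounded in $\mathbb L^2$. For a given profile, let $\zeta^n:=\zeta(m^n_T)$. Let $P^n$ and $Q^n$ be the $\mathbb F^n$-martingales with terminal values $g(\zeta^n)$ and $\psi(\zeta^n)$. Set

$$
\hat\alpha^i_t:=\mathbb E\big[\tilde L^i\big(\beta(t)Q^n_T,\ \beta(t)P^n_T,\ \hat\beta(t)P^n_T\big)\big|\mathcal F^n_t\big].
$$

**Step 1: best responses.** The cost of a control $\alpha'$ is at least $\frac12\|\alpha'\|^2-C(1+\|\alpha'\|)$, while the zero control costs at most $C$. We may therefore restrict profiles and deviations to a fixed ball for $\|\cdot\|$.

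If player $i$ deviates to $\alpha'$, then $\zeta^n$ changes by a quantity $\Delta$ with

$$
|\Delta|\le\frac Cn\big(1+|c^4(m^n_T)|\big)\int_0^T|\alpha'_t-\alpha^i_t|\,\mathrm dt .
$$

Hence $\mathbb E|\Delta|\le C/n$. Let $X'$ be the state of player $i$ after the deviation. Keeping $\zeta^n$ fixed in the cost causes an error of at most $C\,\mathbb E[|X'_T|(1\wedge|\Delta|)]\le Cn^{-1/2}$.

With $\zeta^n$ fixed, the cost is a constant plus $\frac12\|\alpha'-\hat\alpha^i\|^2$. So a sequence of profiles in this ball is asymptotically Nash if and only if

$$
\max_i\|\alpha^i-\hat\alpha^i\|\longrightarrow0.\tag{6.6}
$$

**Step 2: a law of large numbers.** Suppose that

$$
\alpha^i=L^i\big(\beta U^1,\beta U^2,\hat\beta U^3\big)+r^i,\qquad\frac1n\sum_i\|r^i\|\to0,\tag{6.7}
$$

where $U$ is uniformly bounded and does not depend on $i$. In $\mathbb L^2$, and uniformly in $t$, we have $\bar B_t\to0$ and $n^{-1}\sum_iL^i_TL^i_t\to\sinh t$. Also $n^{-1}\sum_iL^i_T(B^{i,j}_T+\delta W^j_T)\to0$ for $j\ge1$. The computation behind (6.5) therefore gives

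$$
\zeta^n=\int_0^T(\kappa U^3-\rho U^2)\,\mathrm dt+H\int_0^T\rho U^1\,\mathrm dt+o(1)\quad\text{in probability}.\tag{6.8}
$$

**Step 3: existence.** For large $n$, let $\epsilon^n:=\operatorname{sign}(W^0_\tau-W^0_{\tau-1/n})$ and $\Pi^n_t:=\mathbb E[\epsilon^n|\mathcal F^n_t]$. Use the profile (6.7) with $U=(0,\Pi^n,\Pi^n)$ and $r^i=0$.

The martingale $\Pi^n$ vanishes before $\tau-1/n$ and equals $\epsilon^n$ after $\tau$. So (6.8) gives $\zeta^n-\epsilon^n\to0$ in probability. Hence $(P^n_T-\epsilon^n,Q^n_T)\to0$ in $\mathbb L^2$. Since $\mathbb E[L^i_T\epsilon^n|\mathcal F^n_t]=L^i_t\Pi^n_t$, condition (6.6) holds.

**Step 4: the approximate equation.** Now take any asymptotically Nash sequence. Conditionally on $\mathcal F^n_t$, the increments $L^i_T-L^i_t$, $i\le n$, are bounded, centred and independent. Bessel's inequality gives

$$
\sum_i\big|\mathbb E[(L^i_T-L^i_t)P^n_T|\mathcal F^n_t]\big|^2\le C,
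$$

and likewise for $Q^n$. Together with (6.6), this shows that (6.7) holds with $U=(Q^n,P^n,P^n)$. By (6.8), $(P^n,Q^n,\zeta^n)$ satisfies (4.2) with $x=0$, up to an error in the equation for $\zeta^n$ which vanishes in probability.

**Step 5: passage to the limit.** Let $q$ range over the dyadic multiples of $T$ in $[0,T]$. Every subsequence has a further subsequence along which

$$
\big(W,\zeta^n,(P^n_q,Q^n_q)_q\big)\longrightarrow\big(W,\zeta,(P^\circ_q,Q^\circ_q)_q\big)\quad\text{in law}.
$$

Let $\mathcal H_q$ be generated by $W_{\cdot\wedge q}$ and by $(P^\circ_r,Q^\circ_r)$, $r\le q$. Testing against bounded continuous functions shows that $(P^\circ_q,Q^\circ_q)=\mathbb E[(g,\psi)(\zeta)|\mathcal H_q]$. It also shows that the increments of $W$ after $q$ are independent of $\mathcal H_q$.

Set $\mathcal G_t:=\bigcap_{q>t}\mathcal H_q$ for $t<T$, and $\mathcal G_T:=\mathcal H_T\vee\sigma(\zeta)$. Then $W$ is a $\mathbb G$-Brownian motion. Let $(P,Q)$ be the $\mathbb G$-martingale with terminal value $(g,\psi)(\zeta)$.

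Consider the dyadic grid with step $\eta$, and let $q(t)$ be the last grid point up to $t$. Since $\mathcal H_{q(t)}\subseteq\mathcal G_t\subseteq\mathcal H_{q(t)+\eta}$, orthogonality of increments gives

$$
\int_0^T\mathbb E|P_t-P^\circ_{q(t)}|^2\,\mathrm dt\le4\eta .
$$

The same bound holds for $Q$, and for $P^n$ and $Q^n$ with their own grid values. The time integrals in (4.2) are thus approximated by finite sums, uniformly in $n$. As $H$ is a continuous function of $W$, the limit $(P,Q,\zeta)$ satisfies (4.2) exactly.

By Corollary 4.4, $\zeta$ is a $0$-coin at $\tau$, and so it is a symmetric sign independent of $W$. All limit points of $(W,\zeta^n)$ therefore have the same law. ∎

## Appendix: Proofs of technical lemmata

*Proof of Lemma 4.3.* For $t<\tau$, put $v_t^2:=\int_t^\tau\rho^2>0$ and $\gamma_t:=v_t^{-1}\int_t^\tau\rho\,\mathrm dW$. The variable $\gamma_t$ is standard Gaussian and independent of $\mathcal G_t$. We have

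$$
S_\tau=S_t+v_t(s_t\gamma_t+R_t),\qquad R_t:=\frac1{v_t}\int_t^\tau\rho(u)\big(a_u\,\mathrm du+(s_u-s_t)\,\mathrm dW_u\big).
$$

The Cauchy–Schwarz inequality and Itô's isometry give

$$
\mathbb E R_t^2\le C(\tau-t)+2\,\mathbb E\Big[\sup_{t\le u<\tau}|s_u-s_t|^2\Big],
$$

which tends to zero as $t\uparrow\tau$. For $\eta>0$, conditioning on $\mathcal G_t$ yields

$$
\mathbb P[S_\tau=0,\ |s_t|\ge\eta]\le\mathbb P[|R_t|>\eta^2]+\mathbb P\big[|S_t/v_t+s_t\gamma_t|\le\eta^2,\ |s_t|\ge\eta\big]\le\mathbb P[|R_t|>\eta^2]+\eta .
$$

By Fatou's lemma, $\mathbb P[S_\tau=0,\ |s_{\tau-}|>\eta]\le\eta$. It remains to let $\eta\downarrow0$. ∎

*Proof of Lemma 5.1.* We follow Lindenstrauss's proof of Lyapunov's theorem [23]. The set $\Gamma(\omega)$ of cluster points of $(\varphi_j(\omega))$ is non-empty, compact and $\mathcal F$-measurable. By Mazur's lemma, $\bar\varphi$ lies a.s. in the closed convex hull of every tail of the sequence. As the sequence is a.s. bounded in $\mathbb R^p$, it lies in the convex hull of $\Gamma$. By Carathéodory's theorem and measurable selection, $\bar\varphi$ is a convex combination, with $\mathcal F$-measurable weights, of $\mathcal F$-measurable selections $\gamma_0,\dots,\gamma_p$ of $\Gamma$.

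Consider all $\mathcal F$-measurable simplex-valued weights $\lambda$ with $\mathbb E[\sum_l\lambda_l\gamma_l|\mathcal H]=\mathbb E[\bar\varphi|\mathcal H]$. They form a non-empty, convex, weak$^*$-compact subset of $\mathbb L^\infty$. Let $\lambda$ be an extreme point. Suppose that $\lambda_l\wedge\lambda_{l'}\ge\eta>0$ on a set $A\subseteq\Omega_0$ of positive probability, for some $l\ne l'$.

Since $A$ is not an $\mathcal H$-atom, it has a subset $A'$ with $\mathbb P[A'|\mathcal H]\,\mathbb P[A\setminus A'|\mathcal H]>0$ on a set $E'\in\mathcal H$ of positive probability. Repeat this with $A'\cap E'$, and so on. We obtain disjoint sets $A_0,\dots,A_p\subseteq A$ and a set $E\in\mathcal H$ of positive probability on which every $\mathbb P[A_i|\mathcal H]$ is positive.

The $p+1$ vectors $\mathbb E[\mathbf 1_{A_i}(\gamma_l-\gamma_{l'})|\mathcal H]$ in $\mathbb R^p$ are linearly dependent. So there is an $\mathcal H$-measurable vector $(u_0,\dots,u_p)$, of norm one on $E$ and zero elsewhere, with

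$$
\sum_iu_i\,\mathbb E[\mathbf 1_{A_i}(\gamma_l-\gamma_{l'})|\mathcal H]=0 .
$$

The variable $U:=\eta\sum_iu_i\mathbf 1_{A_i}$ is not a.s. zero. Replacing $(\lambda_l,\lambda_{l'})$ by $(\lambda_l\pm U,\lambda_{l'}\mp U)$ gives two admissible weights, which contradicts extremality.

Hence $\lambda$ is a vertex of the simplex a.s. on $\Omega_0$. Outside $\Omega_0$, the set $\Gamma$ is a singleton. Therefore $\varphi:=\sum_l\lambda_l\gamma_l$ lies in $\Gamma$ almost surely. ∎
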